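\documentclass[a4paper,10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{standing}[thm]{Standing Assumption}

\newcommand{\A}{\mathcal{A}}
\newcommand{\gm}{\Gamma}
\newcommand{\h}{\mathcal{H}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\so}{\mathbf{s}}
\newcommand{\ra}{\mathbf{r}}
\newcommand{\al}{\overline{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1][Proof]{\noindent{\bf\emph{#1:}}\ }

\title{\bf Crossed products by Hecke pairs:\\ a short proof of the representation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Palma proved that the nondegenerate $^*$-representations of a $^*$-algebraic crossed product by a Hecke pair correspond bijectively to covariant pre-$^*$-representations. We give a short, self-contained proof, with the same hypotheses and the same covariance relation. The coefficients in that relation come from one count in a finite bipartite graph, and the rest of the argument does not depend on their values.
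\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The aim of this article is to simplify the proof of the main theorem of \cite{palma1}, which describes the representations of a crossed product by a Hecke pair.

A group $G$ and a subgroup $\gm$ form a \emph{Hecke pair} when the orbits of $\gm$ on $G/\gm$ are finite. The Hecke algebra $\h(G,\gm)$ then stands in for the group algebra of $G/\gm$, and one can ask for crossed products in which it plays the same part. Following an idea of Tzanev, Laca, Larsen and Neshveyev \cite{lln} constructed reduced crossed products of this kind for commutative $C^*$-algebras. A covariance relation between representations of $c_0(G/\gm)$ and $\h(G,\gm)$ was found by an Huef, Kaliszewski and Raeburn \cite{hkr}.

For suitable actions of $G$ on a Fell bundle $\A$ over a discrete groupoid, Palma defined a $^*$-algebra $C_c(\A/\gm)\times^{alg}_\alpha G/\gm$. He proved that its nondegenerate $^*$-representations are in bijection with the \emph{covariant pre-$^*$-representations} $(\pi,\mu)$, in which $\pi$ represents $C_c(\A/\gm)$ and $\mu$ represents $\h(G,\gm)$ by possibly unbounded operators \cite[Theorem 3.40]{palma1}. The theory was continued in \cite{palma2} and published as the memoir \cite{memoir}. We know of no proof of the theorem other than Palma's.

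The covariance relation is a triple sum with complicated coefficients, modelled on a product formula in the crossed product. In \cite{palma1} this formula is first proved for characteristic functions of orbits of units, using eight identities between the coefficients. It is then transferred to the bundle by means of commutation relations. Some of these relations are proved a second time for covariant pairs, and multiplicativity of the integrated form is checked by expanding both sides. We replace these steps by three observations.
\begin{itemize}
\item The hypotheses on the action make the source map injective on each set $a\gm k\gm\subseteq\A$ (Lemma \ref{inj}). We can therefore count with elements of the bundle directly.
\item The terms of the product formula are the edges of a finite bipartite graph, on one side of which $\gm$ acts transitively. The formula follows by summing over the edges (Theorem \ref{product}).
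\item The integrated form exists as a linear map for every pair $(\pi,\mu)$, covariant or not. Covariance says exactly that this map can be evaluated factor by factor on certain products (Lemma \ref{words}), and these include all the products and adjoints we need.
\end{itemize}
No commutation relations are used. The product formula also shows that the crossed product is a $^*$-algebra, so the separate argument of \cite[Theorem 3.6]{palma1} is not required.

The definitions, the spanning set and the statements of Theorems \ref{product} and \ref{main} and Corollary \ref{free} are Palma's. His computation already interprets the numbers $n$ and $d$ below as multiplicities and averages over the cosets in a double coset. That a two-sided covariance relation yields multiplicativity goes back to \cite[Proposition 1.4]{hkr}. We assume no result of these papers. The analytic tools we use are the uniform boundedness principle and factorization in Hilbert modules.

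Section \ref{prelim} fixes notation and Section \ref{orbits} deals with orbits in the Fell bundle. Section \ref{crossed} proves the product formula and the representation theorem, and ends with the case of free actions.

\section{Preliminaries}\label{prelim}

\subsection{$^*$-Algebras and pre-$^*$-representations}

A \emph{pre-$^*$-representation} on an inner product space $\W$ is a $^*$-homomorphism into the $^*$-algebra $\mathcal L(\W)$ of adjointable, possibly unbounded, operators $\W\to\W$. A $^*$-representation $\pi$ of a $^*$-algebra $J$ by bounded operators on a Hilbert space $\Hs$ is \emph{nondegenerate} if $\pi(J)\Hs$ is dense. Here and below, products of subspaces denote linear spans.

\begin{lemma}\label{ext}
Let $\pi$ be a nondegenerate $^*$-representation of $J$ on $\Hs$, and put $\W:=\pi(J)\Hs$.
\begin{itemize}
\item[i)] If $J$ is a $^*$-ideal of a unital $^*$-algebra $C$, then $\widetilde\pi(c)\,\pi(j)\xi:=\pi(cj)\xi$ defines a unital pre-$^*$-representation of $C$ on $\W$, with $\widetilde\pi(j)=\pi(j)|_\W$ for $j\in J$.
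\item[ii)] The operator $\pi(j)S$ is bounded for all $j\in J$ and $S\in\mathcal L(\W)$.
\end{itemize}
\end{lemma}

\pf $i)$ We have
\[
\Big\langle \sum_i\pi(cj_i)\xi_i\,,\,\pi(j)\eta\Big\rangle=\Big\langle\sum_i\pi(j_i)\xi_i\,,\,\pi(c^*j)\eta\Big\rangle .
\]
As $\W$ is dense, $\widetilde\pi(c)$ is well defined and has adjoint $\widetilde\pi(c^*)$. The other assertions are immediate from the definition.

$ii)$ For $\eta$ in the unit ball of $\W$ and $\xi\in\Hs$ we have $|\langle\pi(j)S\eta,\xi\rangle|\le\|S^*\pi(j^*)\xi\|$. The image of the unit ball is thus weakly bounded, and hence bounded. \qed

\subsection{Hecke algebras}\label{hecke}

Let $(G,\gm)$ be a Hecke pair. The stabilizer of $t\gm$ in $\gm$ is $\gm^t:=\gm\cap t\gm t^{-1}$, and its index is $L(t):=|\gm t\gm/\gm|$. The modular function $\Delta(t):=L(t)/L(t^{-1})$ is a homomorphism $G\to\mathbb Q^+$, trivial on $\gm$ (see \cite{klq}).

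Let $\al$ be an action of $G$ on a unital $^*$-algebra $M$. We denote by $B$ the space of finitely supported functions $f:G/\gm\to M$ with $f(\theta t\gm)=\al_\theta(f(t\gm))$ for $\theta\in\gm$, and we put
\[
(f_1f_2)(t\gm):=\sum_{w\gm\in G/\gm}f_1(w\gm)\,\al_w\big(f_2(w^{-1}t\gm)\big),\qquad
f^*(t\gm):=\Delta(t^{-1})\,\al_t\big(f(t^{-1}\gm)\big)^*.
\]
Then $B$ is a unital $^*$-algebra. Indeed, assign to $f$ the matrix
\[
K(r\gm,t\gm):=\Delta(r^{-1}t)^{1/2}\,\al_r\big(f(r^{-1}t\gm)\big).
\]
This identifies $B$ with the row- and column-finite matrices satisfying $K(gr\gm,gt\gm)=\al_g(K(r\gm,t\gm))$, and the two operations become matrix product and adjoint. This description is standard; for finite groups see \cite[Theorem 1.3]{wl}.

The scalar-valued elements of $B$ form the \emph{Hecke algebra} $\h:=\h(G,\gm)$, which is spanned by the characteristic functions $T_g$ of the double cosets $\gm g\gm$. The elements supported at $\gm$ form a copy of the fixed-point algebra $M^\gm$, and
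\begin{equation}\label{bimodule}
(mfm')(t\gm)=m\,f(t\gm)\,\al_t(m')\qquad(m,m'\in M^\gm,\ f\in B).
\end{equation}

\subsection{Fell bundles over discrete groupoids}

Let $\A=\bigsqcup_{x\in X}\A_x$ be a Fell bundle \cite{kum} over a discrete groupoid $X$ with unit space $X^0$. For $a\in\A_x$ we write $\so(a)$ and $\ra(a)$ for the source and range of $x$. In sums, $a$ also stands for the section with value $a$ at $x$ and zero elsewhere.

Every element of a Hilbert $C^*$-module has the form $b\cdot\langle b,b\rangle$ \cite[Proposition 2.31]{rw}. For the Hilbert $\A_{\so(x)}$-module $\A_x$ this says that
\begin{equation}\label{factor}
\text{every }a\in\A_x\text{ equals }bb^*b\text{ for some }b\in\A_x .
\end{equation}

Let $C_c(\A)$ be the convolution $^*$-algebra of finitely supported sections. From now on $M$ is its multiplier algebra: the unital $^*$-algebra of maps $m:C_c(\A)\to C_c(\A)$ that have an adjoint, in the sense that $(m\xi)^*\eta=\xi^*(m^*\eta)$. We need two kinds of multipliers.
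\begin{itemize}
\item A section $\xi$ acts by convolution if its support has only finitely many points with any given source or range. The multiplier determines $\xi$, because the convolution of $\xi$ with $\xi(x)^*$ has value $\xi(x)\xi(x)^*$ at $\ra(x)$.
\item For $Z\subseteq X^0$, the projection $1_Z$ restricts sections to $\ra^{-1}(Z)$. For $\xi$ as above, $1_Z\xi$ and $\xi1_Z$ are the restrictions of $\xi$ to $\ra^{-1}(Z)$ and $\so^{-1}(Z)$.
\end{itemize}

\section{Orbits in Fell bundles}\label{orbits}

\subsection{Group actions on Fell bundles}

Let $\alpha$ be an action of $G$ by automorphisms of $\A$. We write it on the right, $ag:=\alpha_{g^{-1}}(a)$. It covers a right action on $X$ by groupoid automorphisms, so that $\A_xg=\A_{xg}$. It also induces an action on $C_c(\A)$ and, by conjugation, an action $\al$ on $M$. On our two kinds of multipliers this is given by $\al_g(\sum b)=\sum bg^{-1}$ and $\al_g(1_Z)=1_{Zg^{-1}}$. We form the algebra $B$ of Section \ref{hecke} with this action.

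Our hypotheses are those of \cite[Standing Assumption 3.1]{palma1}.

\begin{standing}
The action is \emph{$\gm$-good}: if $a\in\A$, $\gamma\in\gm$ and $\so(a)\gamma=\so(a)$, then $a\gamma=a$. It also has the \emph{$\gm$-intersection property}: $y\gm\cap yk\gm k^{-1}=y\gm^k$ for all $y\in X^0$ and $k\in G$.
\end{standing}

Goodness means that $\so$ is injective on each orbit $a\gm$. By taking adjoints, so is $\ra$. The intersection property extends this injectivity to double cosets.

\begin{lemma}\label{inj}
For all $a\in\A$ and $g\in G$ the map $\so$ is injective on $a\gm g\gm$.
\end{lemma}

\pf Put $y:=\so(a)$. Let $k,k'\in\gm g\gm$ satisfy $yk=yk'$, and write $k'=\gamma k\delta$ with $\gamma,\delta\in\gm$. Then $y\gamma=yk\delta^{-1}k^{-1}$, so the intersection property gives $y\gamma=y\theta$ with $\theta\in\gm^k$. By goodness $a\gamma=a\theta$, and therefore $ak'=a\theta k\delta\in ak\gm$. Since $ak'$ and $ak$ have the same source, they are equal. \qed

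\subsection{The algebras $C_c(\A/H)$}

For a subgroup $H\subseteq\gm$ and $a\in\A_x$, put
\[
[a]_H:=\sum_{b\in aH}b\,,\qquad\qquad [a]:=[a]_\gm .
\]
Since $\so$ and $\ra$ are injective on $aH$, this section belongs to $M$. It is the $H$-invariant section supported on $xH$ with value $a$ at $x$. The span $C_c(\A/H)$ of the $[a]_H$ thus consists of the $H$-invariant sections supported on finitely many $H$-orbits. We have $[a]_H^*=[a^*]_H$ and
\begin{equation}\label{mult}
[a]_H[b]_H=\begin{cases}[(a\gamma)b]_H&\text{if }\so(a)\gamma=\ra(b)\text{ with }\gamma\in H,\\ 0&\text{if there is no such }\gamma.\end{cases}
\end{equation}
Indeed, in the first case $a\gamma\theta$ is the only element of $aH$ composable with $b\theta$, and the resulting products run once through the orbit of $(a\gamma)b$. These are the operations of the section algebra of the orbit bundle $\A/H$, and $[a]_H$ is the multiplier written $[a]_{xH}$ in \cite{palma1}.

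Put $A:=C_c(\A/\gm)$. Let $P$ be the span of $1$ and the projections $1_{y\gm}$ with $y\in X^0$, and put $C:=A+P$. By (\ref{mult}) and the description of $1_Z$, for $c\in C$ and $p\in P$ we have
\begin{equation}\label{absorb}
c[a]\in\operatorname{span}\{[b]:\so(b)=\so(a)\},\qquad\qquad 1_{y\gm}\,p\in\mathbb C\,1_{y\gm}.
\end{equation}
In particular $C$ is a unital $^*$-subalgebra of $M^\gm\subseteq B$, and $A$ is a $^*$-ideal of $C$.

\section{The crossed product and its representations}\label{crossed}

\subsection{Definition and spanning set}

\begin{df}
The \emph{crossed product} $D:=C_c(\A/\gm)\times^{alg}_\alpha G/\gm$ is the space of all $f\in B$ such that $f(t\gm)\in C_c(\A/\gm^t)$ for every $t\in G$. For $a\in\A$ and $t\in G$ we put
\[
\eps(a,t):=[a]\,T_t\,1_{\so(a)t\gm}\in B .
\]
\end{df}

Let $\gm$ act on $X\times G/\gm$ by $\theta(x,t\gm):=(x\theta^{-1},\theta t\gm)$, and write $[x,t\gm]$ for the orbit of $(x,t\gm)$. For $f\in D$ the condition defining $B$ reads
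\begin{equation}\label{equiv}
f(\theta t\gm)(x\theta^{-1})=\big(f(t\gm)(x)\big)\theta^{-1}.
\end{equation}

\begin{prop}\label{span}
The element $\eps(a,t)$ is supported on $\gm t\gm/\gm$ and has value $[a]_{\gm^t}$ at $t\gm$. It belongs to $D$, and every $f\in D$ is the finite sum
\[
f=\sum_{[x,t\gm]}\eps\big(f(t\gm)(x),\,t\big).
\]
\end{prop}

\pf By (\ref{bimodule}), the support is as claimed and the value at $t\gm$ is $[a]\,1_{\so(a)t\gm t^{-1}}$. This is the sum of those $b\in a\gm$ whose source lies in $\so(a)\gm\cap\so(a)t\gm t^{-1}=\so(a)\gm^t$, which by goodness is $[a]_{\gm^t}$. The value at $\theta t\gm$ is then $[a\theta^{-1}]_{\gm^{\theta t}}$, so $\eps(a,t)\in D$.

As a function on $X\times G/\gm$, an element of $D$ is supported on finitely many orbits, and by (\ref{equiv}) it is determined on each of them by one value. For $a\in\A_x$ the function $\eps(a,t)$ is supported on $[x,t\gm]$ and has value $a$ at $(x,t\gm)$. The decomposition follows. \qed

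\subsection{The product formula}

For $y\in X^0$ and $u,v,w\in G$, Palma defines
\begin{align*}
n^y_{w,v}&:=\#\{r\gm\subseteq\gm w\gm:\ r^{-1}wv\in\gm v\gm,\ \ yw^{-1}\in y\gm r^{-1}\},\\
d^y_{w,v}&:=\#\{r\gm\subseteq\gm w\gm:\ r^{-1}wv\in\gm v\gm,\ \ yw^{-1}\in y\gm r^{-1}\gm^{wv}\},\\
E^y_{u,v}&:=\{\mathcal S_y\,\gamma\,(u\gm u^{-1}\cap v\gm v^{-1}):\ \gamma\in\gm\},
\end{align*}
where $\mathcal S_y$ is the stabilizer of $y$ in $G$, and he puts $N^y_{w,v}:=n^y_{w,v}/d^y_{w,v}$.

\begin{thm}\label{product}
Let $g,s\in G$, $a\in\A$ and $y:=\so(a)$. For any choice of representatives,
\begin{equation}\label{formula}
T_g\,[a]\,T_s=\sum_{\substack{u\gm\subseteq\gm g^{-1}\gm\\ v\gm\subseteq\gm s\gm}}\ \sum_{[\gamma]\in E^y_{u,v}}
\frac{\Delta(g)\,N^{y\gamma}_{u^{-1},v}}{L(u^{-1}v)}\ \eps(a\gamma u,\,u^{-1}v).
\end{equation}
\end{thm}

\pf \emph{The graph.} Call a pair $\sigma=(O,t\gm)$ a \emph{cell} if $O$ is a $\gm^t$-orbit in $\A$. The group $\gm$ acts on cells by $\theta(O,t\gm):=(O\theta^{-1},\theta t\gm)$. The stabilizer of $\sigma$ is $\gm^t$, so $|\gm\sigma|=L(t)$. Let $\delta_\sigma:G/\gm\to M$ have value $\sum_{b\in O}b$ at $t\gm$ and vanish elsewhere. By Proposition \ref{span},
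\[
\eps_\sigma:=\sum_{\tau\in\gm\sigma}\delta_\tau=\eps(b,t)\qquad\text{for any }b\in O .
\]

Join a coset $w\gm\subseteq\gm g\gm$ to the cell $\sigma=(O,t\gm)$, and write $w\sim\sigma$, when
\[
w^{-1}t\in\gm s\gm\qquad\text{and}\qquad a\gm w^{-1}\cap O\neq\emptyset .
\]
We discard the cells with no neighbours. What remains is finite: a given $w$ allows finitely many $t\gm$, and $a\gm w^{-1}$ meets finitely many $\gm^t$-orbits because it is an orbit of the commensurable group $w\gm w^{-1}$. The group $\gm$ acts on this bipartite graph, transitively on the cosets.

Let $d(\sigma)$ be the number of neighbours $w\gm$ of $\sigma$. Let $n(\sigma)$ be the number of those for which $a\gm w^{-1}$ contains a chosen $b\in O$. The substitution $(w,b,t)\mapsto(\theta w,b\theta^{-1},\theta t)$ shows that $n(\sigma)$ does not depend on $b$ (take $\theta\in\gm^t$), and that $n$ and $d$ are $\gm$-invariant.

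\emph{The count.} The definition of the product in $B$ gives
\begin{equation}\label{value}
(T_g[a]T_s)(t\gm)=\sum_{\substack{w\gm\subseteq\gm g\gm\\ w^{-1}t\in\gm s\gm}}\ \sum_{b\in a\gm w^{-1}}b\,,
\end{equation}
and each $b$ occurs here $n(b\gm^t,t\gm)$ times. We average over the $\gm$-orbit of each cell, and then share its contribution equally among its neighbours:
\[
T_g[a]T_s=\sum_\sigma n(\sigma)\,\delta_\sigma=\sum_\sigma\frac{n(\sigma)}{|\gm\sigma|}\,\eps_\sigma=\sum_{w\gm\subseteq\gm g\gm}F(w),
\qquad F(w):=\sum_{\sigma\sim w}\frac{n(\sigma)}{d(\sigma)\,|\gm\sigma|}\,\eps_\sigma .
\]
The summands of $F(w)$ are $\gm$-invariant functions of $\sigma$, so by transitivity $F$ is constant on $\gm g\gm$. Since $L(g)=\Delta(g)L(g^{-1})$, we obtain
\begin{equation}\label{count}
T_g[a]T_s=L(g)F(g)=\Delta(g)\sum_{u\gm\subseteq\gm g^{-1}\gm}F(u^{-1}).
\end{equation}

\emph{The coefficients.} We check that (\ref{count}) is (\ref{formula}), term by term. The neighbours of $u^{-1}\gm$ are the cells
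\[
\sigma=(a\gamma u\gm^t,\,t\gm),\qquad\text{where }t=u^{-1}v,\quad v\gm\subseteq\gm s\gm,\quad\gamma\in\gm .
\]
For such a cell $\eps_\sigma=\eps(a\gamma u,u^{-1}v)$ and $|\gm\sigma|=L(u^{-1}v)$. Among the cosets $r\gm\subseteq\gm g\gm$ with $r^{-1}t\in\gm s\gm$, the number $n(\sigma)$ counts those with $a\gamma u\in a\gm r^{-1}$, and $d(\sigma)$ counts those with $a\gamma u\in a\gm r^{-1}\gm^t$. All the bundle elements involved lie in $a\gm g^{-1}\gm$, so Lemma \ref{inj} allows us to replace $a$ by $y$. Hence
\[
n(\sigma)=n^{y\gamma}_{u^{-1},v}\qquad\text{and}\qquad d(\sigma)=d^{y\gamma}_{u^{-1},v}.
\]
Distinct cosets $v\gm$ give distinct cells. For fixed $v$, the same lemma shows that $\gamma$ and $\gamma'$ give the same cell if and only if $y\gamma u\gm^t=y\gamma'u\gm^t$. As $u\gm^tu^{-1}=u\gm u^{-1}\cap v\gm v^{-1}$, this means that $[\gamma]=[\gamma']$ in $E^y_{u,v}$. \qed

\medskip
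By a \emph{word} we mean a product in $B$ of the form
\[
c\,h\,\varphi\,h'\,p\qquad(c\in C,\quad h,h'\in\h,\quad\varphi\in A,\quad p\in P).
\]
Any factor other than $\varphi$ may be omitted, since $C$, $\h$ and $P$ contain $1$. Let $B_0$ be the $^*$-subalgebra of $B$ generated by $C$ and $\h$.

\begin{cor}\label{algebra}
Every word lies in $D$, and $D$ is a $^*$-ideal of $B_0$. In particular $D$ is a $^*$-algebra. Moreover $A\subseteq D=AD$.
\end{cor}

\pf The elements $\eps(a,t)$ span $D$, so $D\subseteq B_0$, and $CDP\subseteq D$ by (\ref{absorb}). Theorem \ref{product} gives $\h A\h\subseteq D$. Thus $D$ contains all words. These include the elements of $A$, the products $h\,\eps(a,t)$ and the adjoints $\eps(a,t)^*$. So $D$ contains $A$ and is a self-adjoint left ideal of $B_0$, hence a $^*$-ideal. Finally, if $a=bb^*b$ as in (\ref{factor}), then $\eps(a,t)=[bb^*]\,\eps(b,t)\in AD$. \qed

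\subsection{Representation theory}

By a \emph{pair} $(\pi,\mu)$ on a Hilbert space $\Hs$ we mean a nondegenerate $^*$-representation $\pi$ of $A$ on $\Hs$ together with a unital pre-$^*$-representation $\mu$ of $\h$ on $\W:=\pi(A)\Hs$. Let $\widetilde\pi$ be the extension of $\pi$ to $C$ given by Lemma \ref{ext}. For any pair we define a linear map $\rho:D\to\mathcal L(\W)$ by
\[
\rho(f):=\sum_{[x,t\gm]}\pi\big([f(t\gm)(x)]\big)\,\mu(T_t)\,\widetilde\pi(1_{\so(x)t\gm}).
\]
This is well defined because, by (\ref{equiv}), each of the three factors depends only on the orbit $[x,t\gm]$. Listing the orbits by $\gm t\gm$ and then by $x\gm^t$ gives the formula of \cite[Definition 3.33]{palma1}. Since $\eps(a,t)$ is supported on one orbit,
\begin{equation}\label{rho}
\rho(\eps(a,t))=\pi([a])\,\mu(T_t)\,\widetilde\pi(1_{\so(a)t\gm}).
\end{equation}

\begin{df}[{\cite[Definition 3.24]{palma1}}]
A pair $(\pi,\mu)$ is a \emph{covariant pre-$^*$-representation} if, for all $g,s\in G$ and $a\in\A$, and with $y:=\so(a)$, we have in $\mathcal L(\W)$
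\begin{multline}\label{cov}
\mu(T_g)\,\pi([a])\,\mu(T_s)\\
=\sum_{\substack{u\gm\subseteq\gm g^{-1}\gm\\ v\gm\subseteq\gm s\gm}}\ \sum_{[\gamma]\in E^y_{u,v}}
\frac{\Delta(g)\,N^{y\gamma}_{u^{-1},v}}{L(u^{-1}v)}\ \pi([a\gamma u])\,\mu(T_{u^{-1}v})\,\widetilde\pi(1_{y\gamma v\gm}).
\end{multline}
\end{df}

\begin{thm}[{\cite[Theorem 3.40]{palma1}}]\label{main}
If $(\pi,\mu)$ is a covariant pre-$^*$-representation on $\Hs$, then the operators $\rho(f)$ are bounded, and their extensions to $\Hs$ form a nondegenerate $^*$-representation $\pi\times\mu$ of $D=C_c(\A/\gm)\times^{alg}_\alpha G/\gm$.

The map $(\pi,\mu)\mapsto\pi\times\mu$ is a bijection from the covariant pre-$^*$-representations on $\Hs$ onto the nondegenerate $^*$-representations of $D$ on $\Hs$. Its inverse is $\Phi\mapsto(\Phi|_A,\omega_\Phi)$, where
\[
\omega_\Phi(h)\,\Phi(f)\xi=\Phi(hf)\xi\qquad(h\in\h,\ f\in D,\ \xi\in\Hs).
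\]
\end{thm}

The proof rests on a form of the covariance relation that has no coefficients.

\begin{lemma}\label{words}
A pair $(\pi,\mu)$ is covariant if and only if, for every word,
\begin{equation}\label{word}
\rho(c\,h\,\varphi\,h'\,p)=\widetilde\pi(c)\,\mu(h)\,\pi(\varphi)\,\mu(h')\,\widetilde\pi(p).
\end{equation}
\end{lemma}

\pf By (\ref{formula}) and (\ref{rho}), the right side of (\ref{cov}) is $\rho(T_g[a]T_s)$. By linearity, covariance is therefore the case $c=p=1$ of (\ref{word}). This case implies the general one, because (\ref{absorb}) and (\ref{rho}) give $\rho(cfp)=\widetilde\pi(c)\rho(f)\widetilde\pi(p)$ for $f=\eps(a,t)$, and hence for all $f\in D$. \qed

\medskip
\pf[Proof of Theorem \ref{main}] Let $(\pi,\mu)$ be covariant. The space $D$ is spanned by the words $\varphi hp$. Their products and adjoints,
\[
(\varphi hp)(\varphi'h'p')=\varphi\,h\,(p\varphi')\,h'\,p'\qquad\text{and}\qquad(\varphi hp)^*=p^*h^*\varphi^*,
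\]
are again words, so (\ref{word}) shows that $\rho$ is a $^*$-homomorphism. Each operator $\rho(\varphi hp)=\pi(\varphi)\mu(h)\widetilde\pi(p)$ is bounded by Lemma \ref{ext} $ii)$. Hence $\rho$ extends to a $^*$-representation $\pi\times\mu$ on $\Hs$. By (\ref{word}) its restriction to $A$ is $\pi$, so it is nondegenerate.

The map is injective. We have just recovered $\pi$ from $\pi\times\mu$, and the identities $\pi(\varphi)\mu(h)=\rho(\varphi h)$ for $\varphi\in A$ determine $\mu(h)$, because $\pi$ is nondegenerate.

Now let $\Phi$ be a nondegenerate $^*$-representation of $D$, and put $\pi:=\Phi|_A$. Since $A\subseteq D=AD$, we have $\W:=\pi(A)\Hs=\Phi(D)\Hs$, so $\pi$ is nondegenerate. By Corollary \ref{algebra} and Lemma \ref{ext} $i)$, $\Phi$ extends to a unital $^*$-homomorphism $\widetilde\Phi:B_0\to\mathcal L(\W)$. Its restriction to $\h$ is $\mu:=\omega_\Phi$. Its restriction to $C$ is $\widetilde\pi$, since $\widetilde\Phi(c)$ and $\widetilde\pi(c)$ both send $\pi(\varphi)\xi$ to $\pi(c\varphi)\xi$. By (\ref{rho}), the map $\rho$ of the pair $(\pi,\mu)$ is therefore $\widetilde\Phi|_D$. As $\widetilde\Phi$ is multiplicative, (\ref{word}) holds. Thus $(\pi,\mu)$ is covariant and $\pi\times\mu=\Phi$. \qed

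\subsection{The case of free actions}

We close by recovering the simpler covariance relation of \cite[Section 3.5]{palma1}, which has the form of \cite[Definition 1.1]{hkr}. It is not needed for Theorem \ref{main}.

\begin{cor}\label{free}
If $G$ acts freely on $X$, then a pair $(\pi,\mu)$ is covariant if and only if, for all $g,s\in G$ and $a\in\A$,
\[
\mu(T_g)\,\pi([a])\,\mu(T_s)=\sum_{\substack{u\gm\subseteq\gm g^{-1}\gm\\ v\gm\subseteq\gm s\gm}}\pi([au])\,\mu(T_{u^{-1}v})\,\widetilde\pi(1_{\so(a)v\gm}).
\]
\end{cor}

\pf By freeness and (\ref{value}), the value of $T_g[a]T_s$ at $t\gm$ is the sum of $ak$ over all $k\in\gm g^{-1}\gm$ with $kt\in\gm s\gm$. By Proposition \ref{span}, the value of $\eps(au,u^{-1}v)$ at $t\gm$ is the sum of $ak$ over all $k\in u\gm$ with $kt\in v\gm$. Hence $T_g[a]T_s=\sum_{u\gm,\,v\gm}\eps(au,u^{-1}v)$. The right side of the stated identity is thus $\rho(T_g[a]T_s)$, which is also the right side of (\ref{cov}). \qed

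\end{document}
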